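\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\td}{\mathsf{td}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\KL}{KL}

\title{The centerflat conjecture holds up to a logarithm,\\ but not up to a constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The depth of a flat with respect to a mass distribution in $\R^d$ is the least mass of a halfspace containing it. By the centerpoint theorem, some point has depth at least $\frac{1}{d+1}$. How much do we gain by allowing a flat of dimension $k$? Bukh, Matou\v{s}ek and Nivasch conjectured that depth $\frac{k+1}{k+d+1}$ can always be reached, but even the order of magnitude has remained open. For $k=d/2$, the conjecture predicts about $\frac13$, whereas the known guarantee is about $\frac2d$.

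We determine the optimal depth up to a logarithmic factor, for all $k$ and $d$. There is always a $k$-flat of depth $\Omega\big(\frac{k}{d\log(ed/k)}\big)$, so the conjectured value is correct up to a constant when $k$ is proportional to $d$. We also show that it is not correct up to a constant in general: for $k\le\log d$, there are mass distributions for which every $k$-flat has depth $O\big(\frac{\sqrt k\log^3k}{d}\big)$. Both results also hold for finite point sets.
\end{abstract}

\section{Introduction}

A median summarizes a list of numbers by one value that a few outliers cannot move far. For multidimensional data this role is played by centerpoints. Their guarantee, however, deteriorates with the dimension, as a halfspace containing a centerpoint may contain only a $\frac1{d+1}$-fraction of the data~\cite{rado}. It is therefore natural to allow a larger representative, such as a line, a plane, or in general a \emph{$k$-flat}, that is, an affine subspace of dimension $k$.

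In this paper, a \emph{mass distribution} is an absolutely continuous probability measure $\mu$ on $\R^d$. The \emph{Tukey depth} of a flat $F$ is
\[
\td_\mu(F)=\inf\{\mu(h) : h\supseteq F \text{ is a closed halfspace}\}\enspace,
\]
and the depth that $k$-flats can guarantee is
\[
\delta(d,k)=\inf_\mu\ \sup_{\dim F=k}\td_\mu(F)\enspace.
\]
The \emph{centerflat conjecture} of Bukh, Matou\v{s}ek and Nivasch~\cite{bmn} states that $\delta(d,k)\ge\frac{k+1}{k+d+1}$ for $0\le k<d$. Taking a centerpoint in a projection gives $\delta(d,k)\ge\frac1{d-k+1}$, and for general $k$ this has only been improved in lower-order terms~\cite{mp}. For $k\le d/2$, the two expressions differ by a factor of order $k$. Our first result reduces this gap to a logarithm. (All logarithms are natural unless a base is given, and all implicit constants are absolute.)

\begin{restatable}{theorem}{DeepFlats}\label{thm:lower}
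Let $1\le k<d$, let $\mu$ be a mass distribution in $\R^d$, and let
\[
\alpha=\frac{k}{200\,(d+1)\log\big(e(d+1)/k\big)}\enspace.
\]
Then there are $k+1$ points such that every closed halfspace containing all of them has mass more than $\alpha$. In particular, $\delta(d,k)\ge\alpha$.
\end{restatable}

A simple example shows that $\delta(d,k)\le\frac{k+1}{d+1}$. Hence Theorem~\ref{thm:lower} is always tight up to a factor $O(\log(ed/k))$, which is a constant when $k$ is proportional to $d$. The logarithm enters through a random projection, and one might expect a more careful choice to remove it. Our second result says that this is impossible.

\begin{restatable}{theorem}{NoDeepFlats}\label{thm:upper}
For $2\le k<d$ we have
\[
\delta(d,k)=O\left(\frac kd\cdot\frac{\log^3k}{\sqrt{\min\{k,\log d\}}}\right)\enspace.
\]
\end{restatable}

Thus, for fixed $k$ and large $d$, a $k$-flat gains at most a factor $O(\sqrt k\log^3k)$ over a point, rather than the predicted factor $k+1$. Together, the two theorems show that the largest ratio between the conjectured and the true depth in dimension $d$ is $(\log d)^{\Theta(1)}$; see Corollary~\ref{cor:ratio}.

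A related idea is due to Pilz and Schnider~\cite{ps}. To pierce all heavy halfspaces with few points, they project the normal vectors to a plane, sort the halfspaces into classes by the direction of the projection, and give each class its own point. We phrase the last step of the proof of Theorem~\ref{thm:lower} in this form, with the plane replaced by a $k$-dimensional projection that is adapted to $\mu$. For Theorem~\ref{thm:upper} we use a classification of halfspaces against the flat. Seen from inside a $k$-flat, many halfspaces are nearly the same, so that a constraint imposed through one of them takes effect for its whole class.

\subparagraph*{Related work}
The centerflat conjecture holds for $k=0$, for $k=d-1$ and for $k=d-2$~\cite{bmn}. Bukh and Nivasch~\cite{bn} showed that the conjectured value cannot be exceeded for $k=1$. The best previous general lower bound is $\frac1{d-k+1}+\frac1{3(d-k+1)^3}$ for $0<k<d-1$, due to Magazinov and P\'or~\cite{mp}; see~\cite{bkm} for a version with several measures. A theorem of Klartag~\cite{klartag} yields flats of depth close to $\frac12$ if $d$ is exponentially large in the codimension $d-k$.

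The points in Theorem~\ref{thm:lower} form a weak $(1-\alpha)$-net for halfspaces. Small weak nets have mostly been studied in low dimensions, see, e.g.,~\cite{aronov}. The theorem of Pilz and Schnider~\cite{ps} holds in every dimension and also controls halfspaces containing only some of the points, but the mass it guarantees is at most $\frac1{d}$, however many points are used.

Several of our tools come from other areas. The radial isotropic position goes back to Tyler~\cite{tyler} and Forster~\cite{forster}. Klartag~\cite{klartag} combined it with random projections, and Cherapanamjeri~\cite{chera} used it to compute approximate centerpoints. Lemma~\ref{lem:projection} adapts the estimate for almost Euclidean sections of $\ell_1^n$ by Kashin~\cite{kashin} and Garnaev and Gluskin~\cite{gg}, using Gordon's inequality~\cite{gordon}. Lemma~\ref{lem:graph} combines an entropy inequality for random regular graphs, of the kind studied by Backhausz and Szegedy~\cite{bs}, with rejection sampling as used in communication complexity~\cite{hjmr}. Lemma~\ref{lem:caps} is a variant of the packing argument behind economic cap coverings~\cite{bl}.

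\section{Deep flats}
\label{sec:deep}

We begin with the positive result.

\DeepFlats*

We need two known facts.

\begin{lemma}[{Tyler~\cite{tyler}; see also~\cite[Section~5]{klartag}}]\label{lem:isotropic}
Let $Z$ be a random vector in $\R^D$ that lies in each proper linear subspace with probability $0$. Then there is an invertible matrix $T$ such that $X=TZ/|TZ|$ satisfies $\E\,XX^\top=\frac1DI$.
\end{lemma}

\begin{lemma}[Gordon~\cite{gordon}]\label{lem:gordon}
Let $S$ be a non-empty closed set of unit vectors in $\R^D$. Let $\gamma\in\R^D$ and $\Gamma\in\R^{k\times D}$ have independent standard normal entries. Then
\[
\E\min_{\theta\in S}|\Gamma\theta|\ \ge\ \frac{k}{\sqrt{k+1}}-\E\max_{\theta\in S}\ip\gamma\theta\enspace.
\]
\end{lemma}

Given a point $o$, call a unit vector $u$ \emph{light} if the halfspace $\{x:\ip u{x-o}\ge0\}$ has mass at most $\alpha$. This mass depends continuously on $u$, so the light vectors form a compact set. To sort them by the direction of a projection, we have to make sure that none of them is projected to zero.

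\begin{lemma}\label{lem:projection}
There are a point $o$ and a linear map $\pi\colon\R^d\to\R^k$ such that $\pi(u)\ne0$ for every light vector $u$.
\end{lemma}

\begin{proof}
Let $D=d+1$ and write $\hat x=(x,1)$. Apply Lemma~\ref{lem:isotropic} to $Z=\hat x$, where $x$ is drawn from $\mu$. The last coordinate of $\E[\hat x/|T\hat x|]$ is positive, so $\E X$ is a positive multiple of $T\hat o$ for some point $o$. The injective linear map $\theta(u)=T^{-\top}(u,-\ip uo)$ satisfies
\[
\ip{\theta(u)}X=\frac{\ip u{x-o}}{|T\hat x|}\qquad\text{and}\qquad\E\ip{\theta(u)}X=0\enspace.
\]
Let $S$ consist of the vectors $\theta(u)/|\theta(u)|$ with $u$ light. We may assume that $S\neq\emptyset$. For $\theta\in S$, the variable $\ip\theta X$ has mean $0$ and second moment $1/D$, and it is positive with probability at most $\alpha$. By the Cauchy--Schwarz inequality,
\[
\E|\ip\theta X|=2\,\E\ip\theta X_+\le2\sqrt{\alpha/D}\enspace.
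\]
Let $\tau=\sqrt{2\log(1/\alpha)}$. For any fixed $\gamma$, we use $|\ip\gamma X|\le\tau+(|\ip\gamma X|-\tau)_+$ and Cauchy--Schwarz once more to get
\[
\ip\gamma\theta=D\,\E_X\big[\ip\theta X\ip\gamma X\big]\le2\tau\sqrt{\alpha D}+\sqrt{D\,\E_X(|\ip\gamma X|-\tau)_+^2}\enspace.
\]
The right-hand side does not depend on $\theta$. Now let $\gamma$ be Gaussian. For fixed $X$, the variable $\ip\gamma X$ has the standard normal density $\varphi$, and $2\int_0^\infty y^2\varphi(y+\tau)\,dy\le e^{-\tau^2/2}=\alpha$. By Jensen's inequality,
\[
\E\max_{\theta\in S}\ip\gamma\theta\le(2\tau+1)\sqrt{\alpha D}\le4\sqrt{\alpha D\log(1/\alpha)}\enspace.
\]
With $\ell=\log(eD/k)\ge1$ we have $\log(1/\alpha)=\log200+(\ell-1)+\log\ell<6\ell$. So the last bound is less than $\sqrt{0.48k}<k/\sqrt{k+1}$. By Lemma~\ref{lem:gordon}, some matrix $\Gamma$ has no vector of $S$ in its kernel, and we set $\pi(u)=\Gamma\theta(u)$.
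\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $o$ and $\pi$ from Lemma~\ref{lem:projection}, and choose $R$ such that the ball of radius $R$ around $o$ has mass more than $\alpha$. By compactness, we can scale $\pi$ such that $|\pi(u)|>R$ for all light $u$. Let $v_0,\dots,v_k$ be the vertices of a simplex in $\R^k$ that contains the unit ball. Put a light vector $u$ into class $j$ if $\ip{\pi(u)}{v_j}\ge|\pi(u)|$. Every light vector is in at least one class. To class $j$ we assign the point $p_j=o-\pi^\top v_j$.

Suppose that a closed halfspace $h$ of mass at most $\alpha$ contains $p_0,\dots,p_k$. Then it contains $o$, which is in their convex hull. Thus $h=\{x:\ip u{x-o}\ge-t\}$ for a unit vector $u$ and some $t\ge0$. The vector $u$ is light, and $t<R$ by the choice of $R$. If $u$ is in class $j$, then $\ip u{p_j-o}=-\ip{\pi(u)}{v_j}<-R$. Hence $p_j\notin h$, a contradiction. It follows that any $k$-flat through $p_0,\dots,p_k$ has depth at least $\alpha$.
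\end{proof}

For upper bounds, it is enough to work with finite configurations.

\begin{observation}\label{obs:clusters}
Let $N$ points in $\R^d$ be given, not necessarily distinct. Suppose that for every $k$-flat $F$ we can delete at most $s$ of them such that $F$ misses the convex hull of the others. Then $\delta(d,k)\le s/N$.
\end{observation}

\begin{proof}
We may assume that $s<N$. The largest distance from $F$ to the convex hull of $N-s$ of the points is a positive continuous function of $F$, and it is large for flats that are far from all the points. It therefore exceeds some $\eta>0$ for all $F$. Spread mass $1/N$ uniformly over the ball of radius $\eta$ around each point. Then every $k$-flat lies in a closed halfspace that misses $N-s$ of the balls.
\end{proof}

For example, take the vertices of a $d$-simplex. Its facets have no common point, so by Helly's theorem in $F$, some $k+1$ of them have no common point in $F$. Deleting the vertices opposite to these facets shows that
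\begin{equation}\label{eq:simplex}
\delta(d,k)\le\frac{k+1}{d+1}\enspace.
\end{equation}

Our bounds carry over to finite sets. For the upper bounds, place equally many points in general position in each ball. For the lower bound, replace the points by balls and take a limit of deep flats as the radius tends to zero.

\section{A random graph}
\label{sec:graph}

The points for Theorem~\ref{thm:upper} will correspond to the edges of a sparse graph. We need this graph to have the following property: however its vertices are colored, a short list of colors nearly covers the neighborhood of some vertex of a typical color.

We write $\Ent(\nu)$ for the entropy of a distribution $\nu$, and $\KL(p\|\nu)=\sum_yp(y)\log\frac{p(y)}{\nu(y)}$. The entropy $\Ent(\chi)$ of a vertex coloring $\chi$ is that of the color of a uniformly random vertex. Colorings need not be proper. From now on, $\Delta_0$ is a sufficiently large absolute constant.

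\begin{lemma}\label{lem:graph}
Let $\Delta\ge\Delta_0$ and let $D\ge e^{3\Delta^2}$ be even. There is a $\Delta$-regular bipartite multigraph on $D$ vertices with the following properties.
\begin{enumerate}
\item[(1)] Every set $B$ of at most $\Delta^{-3}D$ vertices spans at most $2|B|$ edges.
\item[(2)] Let $\chi$ be a coloring with at most $e^{\Delta+1}$ colors, and let $W$ be one of its color classes or the empty set. Then there are a set $Y$ of $O(\Delta\log\Delta)$ colors that occur outside $W$, and for each vertex $i$ a vertex $i^*$ of the same color, such that
\[
\frac1D\sum_i\kappa(i)\le4\Ent(\chi)+3\Delta^{-4}+\frac{\Delta|W|}D\enspace,
\]
where $\kappa(i)$ is the number of edges from $i^*$ to vertices whose color is not in $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $n=D/2$ left and $n$ right vertices, and join them by $\Delta$ independent, uniformly random perfect matchings. A given set of $b$ vertices spans at least $2b$ edges with probability at most $\binom{b\Delta}{2b}(b/n)^{2b}$. Hence (1) fails with probability at most
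\[
\sum_{1\le b\le\Delta^{-3}D}\Big(\frac{eD}b\Big)^b\Big(\frac{e\Delta}2\Big)^{2b}\Big(\frac{2b}D\Big)^{2b}\le\sum_{b\ge1}\Big(\frac{e^3}\Delta\Big)^b<\frac13\enspace.
\]

For (2), we first show that the colors around a vertex are not far from independent. Let $M=\lfloor e^{\Delta+1}\rfloor$. For a coloring $\chi$ with colors in $\{1,\dots,M\}$, let $\nu_0$ and $\nu$ be the color distributions on the left and on the right. Let $\rho$ be the distribution of $(X_0,\dots,X_\Delta)$, where $X_0$ is the color of a random left vertex and $X_j$ is the color of its partner in the $j$th matching. Set
\[
I(\rho)=\KL(\rho\,\|\,\nu_0\otimes\nu^{\otimes\Delta})=\Ent(\nu_0)+\Delta\Ent(\nu)-\Ent(\rho)\enspace.
\]
We claim that, with probability more than $\frac23$, every coloring satisfies
\begin{equation}\label{eq:entropy}
I(\rho)\le\Ent(\nu_0)+\Ent(\nu)+\Delta^{-4}\le2\Ent(\chi)+\Delta^{-4}\enspace.
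\end{equation}
The second inequality is the concavity of entropy. For the first, recall that the number of sequences of length $n$ with a given empirical distribution $\nu$ lies between $(n+1)^{-M}e^{n\Ent(\nu)}$ and $e^{n\Ent(\nu)}$~\cite[Chapter~11]{ct}. There are at most $(n+1)^{M^{\Delta+1}}$ candidates for $\rho$. Fix one that violates the first inequality. At most $e^{n(\Ent(\nu_0)+\Ent(\nu))}$ colorings have the required distributions on the two sides. For each of them, the matchings produce $\Delta$ independent, uniformly random sequences with empirical distribution $\nu$. By the same count within each left color class, at most $e^{n(\Ent(\rho)-\Ent(\nu_0))}$ tuples of sequences result in $\rho$. So $\rho$ appears for this coloring with probability at most $(n+1)^{M\Delta}e^{-nI(\rho)}$. Altogether, \eqref{eq:entropy} fails with probability at most
\[
(n+1)^{M^{\Delta+1}+M\Delta}\,e^{-n\Delta^{-4}}<\tfrac13\enspace,
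\]
because $2n\ge e^{3\Delta^2}$. The same holds with the two sides exchanged. We fix a graph that satisfies (1) and both versions of~\eqref{eq:entropy}.

Now let $\chi$ and $W$ be given. Draw $\Delta$ lists, each with $m=\lceil75\log\Delta\rceil$ independent samples from $\nu$. We generate a tuple with distribution $\rho$ such that most of its entries come from the lists. First draw $X_0$ from $\nu_0$, independently of the lists. Given $X_0,\dots,X_{j-1}$, let $p$ be the conditional distribution of $X_j$ under $\rho$. Call a color $y$ \emph{common} if $p(y)\le e^2\nu(y)$, and let $q$ be the $p$-probability of the other colors. With probability $q$, draw $X_j$ from $p$ conditioned on not being common. Otherwise, go through the $j$th list, accept each common entry $y$ with probability $p(y)/(e^2\nu(y))$, and let $X_j$ be the first accepted entry. If there is none, draw $X_j$ from $p$ conditioned on being common. The $j$th list is independent of $X_0,\dots,X_{j-1}$, so $X_j$ indeed has conditional distribution $p$.

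Each entry is accepted with probability $(1-q)/e^2$. If $q\le\frac12$, all entries are rejected with probability at most $e^{-m/15}\le\Delta^{-5}$. So for every value of $q$, the color $X_j$ is missing from the list with probability at most $2q+\Delta^{-5}$. Moreover,
\[
\KL(p\|\nu)=\sum_y\Big(p(y)\log\frac{p(y)}{\nu(y)}-p(y)+\nu(y)\Big)\ge q\enspace,
\]
as each summand is non-negative, and is at least $p(y)$ if $y$ is not common. By the chain rule, the expectations of these divergences for $j=1,\dots,\Delta$ add up to $I(\rho)$.

Let $Y$ consist of the listed colors, except for that of $W$, and let $\omega$ be the fraction of right vertices that lie in $W$. The expected number of $j\ge1$ with $X_j\notin Y$ is at most $2I(\rho)+\Delta^{-4}+\Delta\omega$. Fix lists for which the conditional expectation obeys this bound. Given these lists, $X_0$ still has distribution $\nu_0$, and the tuple almost surely occurs at some left vertex. For a left vertex $i$, choose $i^*$ among the left vertices of its color so as to minimize $\kappa(i)$. Then the average of $\kappa$ on the left side obeys the same bound. We treat the right side in the same way and take the union of the two sets $Y$. Now (2) follows from~\eqref{eq:entropy}.
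\end{proof}

\section{Classes of halfspaces}
\label{sec:caps}

Next, we sort halfspaces by how they cut a convex body. The larger the caps they cut off, the fewer classes we need. It is important that the loss within a class is only polynomial in the dimension.

\begin{lemma}\label{lem:caps}
Let $P$ be a compact convex set that contains the origin, with $1\le\dim P\le K$, and let $\varepsilon>0$. Let $f_i$, $i\in I$, be finitely many linear functions that are non-negative on $P$. Set $C_i=P\cap\{f_i\le\varepsilon\}$ and $t(i)=\log(\vol P/\vol C_i)$, with volumes taken in the span of $P$.
\begin{enumerate}
\item[(1)] If $t(i)\le1$, then $f_i\le3K\varepsilon$ on $P$.
\item[(2)] We can partition $I$ into classes, with weights of sum at most $1$, such that the class of $i$ has weight at least $\frac12e^{-t(i)}$, and any $i,j$ in the same class satisfy
\[
f_j\le16K^4\max\{f_i,\varepsilon\}\qquad\text{on }P\enspace.
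\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $f_i$ attain its maximum $m$ on $P$ at $z$, and assume that $m>\varepsilon$. On the copy $z+(1-\varepsilon/m)(P-z)$ of $P$ we have $f_i\ge\varepsilon$. Hence $1/e\le\vol C_i/\vol P\le1-(1-\varepsilon/m)^K\le K\varepsilon/m$.

For (2), let $C_i'$ be obtained by shrinking $C_i$ towards its centroid $c_i$ by the factor $1-\frac1{2K}$. Then $\vol C_i'\ge\frac12\vol C_i$. Suppose that $C_i'$ and $C_j'$ share a point $y$. As $f_j$ is non-negative on $C_i$, we have $f_j(c_i)\le2Kf_j(y)\le2K\varepsilon$. By a classical property of the centroid, $c_i-\frac1K(z-c_i)\in C_i$ for every $z\in C_i$. Thus $f_j(z)\le(K+1)f_j(c_i)\le4K^2\varepsilon$. Any point of $P$ can be scaled towards the origin until it lies in $C_i$, and so
\begin{equation}\label{eq:caps}
f_j\le4K^2\max\{f_i,\varepsilon\}\qquad\text{on }P\enspace.
\end{equation}

Go through the indices in order of increasing $t(i)$. If $C_i'$ meets $C_l'$ for an earlier \emph{leader} $l$, put $i$ into the class of one such $l$. Otherwise, make $i$ the leader of a new class of weight $\frac12e^{-t(i)}$. The sets $C_l'$ of the leaders are disjoint, so the weights add up to at most $1$. The order guarantees the lower bound on the weights. Applying~\eqref{eq:caps} twice, via the leader, gives the claimed inequality.
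\end{proof}

\section{Point sets without deep flats}
\label{sec:shallow}

We are now ready for the negative result.

\NoDeepFlats*

Let $K=k+1$ and $\Delta=\big\lfloor\frac12\sqrt{\min\{k,\log d\}}\big\rfloor$. If $\Delta<\Delta_0$, the theorem follows from~\eqref{eq:simplex}, so assume that $\Delta\ge\Delta_0$. Let $D$ be the even number in $\{d,d+1\}$, and let $E$ be the edge set of the graph from Lemma~\ref{lem:graph}. For each edge $ij\in E$ we take the point $e_i+e_j\in\R^D$. These $\Delta D/2$ points lie in the hyperplane where the coordinates add up to $2$. This hyperplane has dimension at most $d$, and we regard it as a flat in $\R^d$.

Fix a $k$-flat $F$, and let $G\subseteq\R^D$ be the linear span of its intersection with this hyperplane. Then $\dim G\le K$. For $A\subseteq E$, let $\cC(A)$ be the set of vectors in $G$ that are non-negative combinations of the points $e_i+e_j$ with $ij\in E\setminus A$. Our aim is to find a small set $A$ with $\cC(A)=\{0\}$. In such a combination $g$, the coefficient of the edge $ij$ is at most $g_j$. Therefore
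\begin{equation}\label{eq:degree}
0\le g_i\le\sum_{ij\in E\setminus A}g_j\qquad\text{for all }g\in\cC(A)\text{ and all vertices }i\enspace,
\end{equation}
where the sum runs over the remaining edges at $i$.

We first deal with the closed convex cone $\cR=\bigcap_{|A'|\le8}\cC(A')$ of vectors that survive the deletion of any eight edges. Assume for now that $\cR\ne\{0\}$. Let $\cU$ be the set of all $g\in\cR$ that have at most $\Delta^{-3}D$ coordinates larger than $1$, and let $P_0$ be the convex hull of $\cU$. Note that $0\in P_0$ and $1\le\dim P_0\le K$.

\begin{lemma}\label{lem:wild}
The set $\cU$ is compact. There are a set $W$ of at most $\Delta^{-5}D$ vertices and a number $\Lambda\ge1$ with $\log\Lambda=O(\log^2K)$ such that $g_i\le\Lambda$ for all $g\in P_0$ and $i\notin W$.
\end{lemma}

\begin{proof}
For $g\in\cU$ and $\ell\ge0$, let $B_\ell(g)=\{i:g_i>\Delta^\ell\}$. A vertex $i\in B_{\ell+1}(g)$ has more than eight edges to $B_\ell(g)$, since otherwise we could delete them and obtain $g_i\le\Delta^{\ell+1}$ from~\eqref{eq:degree}. So $B_\ell(g)$ spans at least $4|B_{\ell+1}(g)|$ edges, and Lemma~\ref{lem:graph}(1) gives $|B_{\ell+1}(g)|\le\frac12|B_\ell(g)|$. Hence $|B_\ell(g)|\le2^{-\ell}D$. In particular, the closed set $\cU$ is bounded.

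Among the bases of the span of $\cU$ that consist of vectors of $\cU$, choose one of maximal absolute determinant. By Cramer's rule, every vector of $\cU$, and thus of $P_0$, has coefficients in $[-1,1]$ in this basis. Set $\ell=\lceil\log_2(K\Delta^5)\rceil$ and $\Lambda=K\Delta^\ell$, and let $W$ be the union of the sets $B_\ell(g)$ over the basis vectors $g$.
\end{proof}

The next lemma is the main step. Forcing a coordinate to vanish costs $\Delta$ edges. Once we have paid this price for a few classes of coordinates, however, other coordinates can be made small much more cheaply. We will show that the price can always be kept proportional to the resulting loss of logarithmic volume.

\begin{lemma}\label{lem:main}
There is a set $A$ of $O(K\log^3K)$ edges with $\cR\cap\cC(A)=\{0\}$.
\end{lemma}

\begin{proof}
If $\cR=\{0\}$, take $A=\emptyset$. Otherwise, let $W$ and $\Lambda$ be as in Lemma~\ref{lem:wild}, and set
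\[
\beta=16K^4,\qquad\lambda=\beta^2\Delta,\qquad J=\lceil5\log_2\Delta\rceil,\qquad\varepsilon_r=\lambda^{r-J-1},\qquad H_r=2^{-r}\Delta\enspace.
\]
We maintain an edge set $A$ and a compact convex set $P$, starting from $A=\emptyset$ and $P=P_0$, such that
\begin{equation}\label{eq:invariant}
P_0\cap\cC(A)\subseteq P\subseteq P_0\enspace.
\end{equation}
We work in rounds $r=0,\dots,J$. In round $r$, a \emph{cut} at a vertex $i\notin W$ replaces $P$ by $P\cap\{g_i\le\varepsilon_r\}$. The \emph{gain} $t(i)$ is the amount by which this cut would decrease $\log\vol P$. For $i\in W$ we set $t(i)=0$. Gains always refer to the current set $P$ and the current round. Round $r$ ends as soon as
\begin{equation}\label{eq:stop}
\max_it(i)\le\Delta\qquad\text{and}\qquad\frac1D\sum_it(i)\le H_r\enspace.
\end{equation}
We will only make cuts of positive gain, so each round has at most $D$ cuts. No cut removes a point of $(\varepsilon_0/\Lambda)P_0$. The gains of all cuts that we make therefore add up to at most
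\begin{equation}\label{eq:budget}
K\log(\Lambda/\varepsilon_0)=O(K\log^2K)\enspace.
\end{equation}

Whenever a vertex $i$ has $t(i)>\Delta$, we add its $\Delta$ edges to $A$ and cut at $i$. This preserves~\eqref{eq:invariant}, because now $g_i=0$ on $\cC(A)$, and it costs fewer than $t(i)$ edges. As $H_0=\Delta$, such cuts suffice to finish round $0$.

Now let $1\le r\le J$, and note that $H_{r-1}\ge\Delta^{-4}$. Let $P'$ and $t'$ be the set and the gains at the end of round $r-1$. We define a coloring $\chi$, which stays fixed during round $r$. The vertices of $W$ get one color, and the vertices $i\notin W$ with $t'(i)\le1$ get a second one. The remaining vertices are colored by their classes in Lemma~\ref{lem:caps}(2), applied to $P'$, $\varepsilon_{r-1}$ and the coordinate functions. By the two parts of that lemma,
\begin{equation}\label{eq:class}
g_j\le\beta\max\{g_i,\varepsilon_{r-1}\}\qquad\text{for all }g\in P'\text{ and }i,j\notin W\text{ with }\chi(i)=\chi(j)\enspace.
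\end{equation}
By~\eqref{eq:stop}, each class has weight at least $\frac12e^{-\Delta}$, so there are at most $2e^\Delta+2\le e^{\Delta+1}$ colors.

To bound the entropy, assign the number $w=\frac12\Delta^{-4}$ to the color of $W$, the number $w=1-\Delta^{-4}$ to the second color, and $\frac12\Delta^{-4}$ times the weight of its class to every other color. These numbers add up to at most $1$, so $\Ent(\chi)$ is at most the average of $\log(1/w)$ over the vertices. A vertex $i$ with $t'(i)>1$ contributes at most $t'(i)+\log(4\Delta^4)\le5t'(i)\log\Delta$. Hence
\[
\Ent(\chi)\le\Delta^{-5}\log(2\Delta^4)+2\Delta^{-4}+5H_{r-1}\log\Delta\le6H_{r-1}\log\Delta\enspace.
\]
Lemma~\ref{lem:graph}(2) now provides $Y$, $i^*$ and $\kappa(i)$ with
\begin{equation}\label{eq:price}
\frac1D\sum_i\kappa(i)\le25H_{r-1}\log\Delta=50H_r\log\Delta\enspace.
\end{equation}

We open round $r$ by picking one vertex of each color in $Y$ and adding all its edges to $A$. This costs $O(\Delta^2\log\Delta)$ edges. From then on, every $g\in P_0\cap\cC(A)$ vanishes at these vertices and lies in $P'$. By~\eqref{eq:class}, it satisfies $g_j\le\beta\varepsilon_{r-1}$ whenever $\chi(j)\in Y$.

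Suppose that, at some moment of the round, the second condition in~\eqref{eq:stop} fails. By~\eqref{eq:price}, there is a vertex $i$ with $t(i)>0$ and $\kappa(i)\le50\,t(i)\log\Delta$. Neither $i$ nor $i^*$ is in $W$. We add to $A$ the $\kappa(i)$ edges from $i^*$ to vertices whose color is not in $Y$. For $g\in P_0\cap\cC(A)$, inequality~\eqref{eq:degree} now gives $g_{i^*}\le\Delta\beta\varepsilon_{r-1}$, and then~\eqref{eq:class} gives $g_i\le\Delta\beta^2\varepsilon_{r-1}=\varepsilon_r$. We can thus cut at $i$ without violating~\eqref{eq:invariant}.

In this way all rounds are completed. Every cut costs at most $50\log\Delta$ times its gain. Using~\eqref{eq:budget} and $\Delta^2\le K$, we get
\[
|A|=O(K\log^2K\log\Delta)+O(J\Delta^2\log\Delta)=O(K\log^3K)\enspace.
\]

At the end, at most $H_JD\le\Delta^{-4}D$ vertices have gain more than $1$. Together with $W$, these are at most $\Delta^{-3}D$ vertices. By Lemma~\ref{lem:caps}(1), all other coordinates are at most $3K\varepsilon_J\le\frac12$ on $P$. So, by~\eqref{eq:invariant}, if $g$ lies in $\cU\cap\cC(A)$, then so does $2g$. As $\cU$ is bounded, this forces $\cU\cap\cC(A)=\{0\}$. Every vector of $\cR$ has a positive multiple in $\cU$, and the lemma follows.
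\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $A$ be as in Lemma~\ref{lem:main}. The finitely many convex sets $F\cap\cC(A)\cap\cC(A')$ with $|A'|\le8$ have no common point, since the coordinates of such a point would add up to $2$. By Helly's theorem in $F$, some family of at most $K$ of them has no common point. Add the corresponding sets $A'$ to $A$. We have then deleted $O(K\log^3K)$ of the $\Delta D/2$ points, and $F$ misses the convex hull of the others. As $F$ was arbitrary, Observation~\ref{obs:clusters} gives $\delta(d,k)=O\big(\frac{K\log^3K}{\Delta D}\big)$, which is the claimed bound.
\end{proof}

Using Theorem~\ref{thm:lower} for all $k$, and Theorem~\ref{thm:upper} for $k=\lfloor\log d\rfloor$, we see how far the conjecture is from the truth:

\begin{corollary}\label{cor:ratio}
There are constants $c,C>0$ such that, for all sufficiently large $d$,
\[
\frac{c\sqrt{\log d}}{(\log\log d)^3}\ \le\ \max_{1\le k<d}\ \frac{(k+1)/(k+d+1)}{\delta(d,k)}\ \le\ C\log d\enspace.
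\]
\end{corollary}

\section{Conclusion}

We have shown that the centerflat conjecture gives the right depth up to a factor $O(\log(ed/k))$, and that no absolute constant can take the place of this factor. We have not determined $\delta(d,k)$ up to a constant in all cases. In Corollary~\ref{cor:ratio}, the exponent of $\log d$ is only located between $\frac12$ and $1$. We also do not know whether $\delta(d,k)=\Theta(k/d)$ for intermediate values such as $k=\sqrt d$.

For $k=O(\log d)$, Theorem~\ref{thm:lower} does not improve on the order of the projection bound. It would be interesting to know whether $\limsup_{d\to\infty}d\cdot\delta(d,k)$, which is $O(\sqrt k\log^3k)$ by Theorem~\ref{thm:upper}, is unbounded in $k$ at all. In other words, is there a fixed $k$ such that $k$-flats guarantee, say, depth $10/d$ in all large dimensions?

\end{document}
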